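\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\title{Permutation modules for arboreal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an $\omega$-categorical structure and $F$ a field. We ask when the permutation modules $FM^d$ of $\Aut(M)$ have finite length. We introduce \emph{arboreal} structures, a class defined by conditions on imaginaries and algebraic closure alone. For an ordered arboreal structure we bound the length of each permutation module by the number of trivial factors of a larger one. We also prove that an arboreal reduct of an $\omega$-categorical Ramsey structure has permutation modules of finite length over every field. We then show that finite length survives the addition of a tree along any definable linear order, for suitable branching groups. Together with a construction of Carnevale, Feller, Karl and Pinsker, this gives, for each finite set of primes, a finitely homogeneous structure for which finite length fails in exactly those characteristics.
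\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020)}: Primary 20B27; Secondary 20C07, 03C15, 05D10.

\noindent\textit{Keywords}: Oligomorphic groups; permutation modules; finite length; Ramsey structures; trees.

\section{Introduction}

\subsection{Background and questions}

Let $M$ be a countable $\omega$-categorical structure with automorphism group $G$, and let $F$ be a field. We say that $M$ has \emph{finite length over $F$} if, for each $d$, the chains of $G$-submodules of the permutation module $FM^d$ have bounded length. The ascending chain condition for such modules was raised by Camina and Evans \cite{CE}. Finite length was proved for the pure set and for $(\Q;<)$ in \cite{BFKM}. Yang, Boja\'nczyk and Klin \cite{YBK} proved it for generically ordered free amalgamation limits in finite binary languages. In characteristic $0$ they also proved it for structures approximated by finite substructures with few orbits.

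Evans \cite{E} proposed to attack the following question of \cite{BFKM} for reducts of Ramsey structures, and developed a duality theory for that purpose.

\begin{question}\label{Q}
If $M$ is homogeneous in a finite relational language, does $M$ have finite length over every field?
\end{question}

The setting has since changed. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BHK} found a finitely homogeneous structure with no $\omega$-categorical Ramsey expansion. It consists of two trees which share their levels. Carnevale, Feller, Karl and Pinsker \cite{CFKP} adapted it to refute Thomas's conjecture on reducts. Their Separation Lemma shows at once that Question~\ref{Q} has a negative answer over $\mathbb{F}_2$: a permutation module of their structure has infinitely many trivial factors.

So trees, which the methods of \cite{YBK} do not address, can destroy finite length. This leaves three problems. Does a Ramsey expansion rule out such behaviour? Are trivial factors the only source of it? How much depends on the field? We answer the first two for a broad class of structures containing trees, and we show that the dependence on the field is real.

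\subsection{Trivial factors, Ramsey structures and trees}

Let $\Omega\supseteq M$ be a sort, by which we mean a finite union of $G$-orbits on $M^{eq}$. For finite $A\subseteq\Omega$ put $\cl(A)=\mathrm{acl}(A)\cap\Omega$. A finite set $A$ is \emph{closed} if $\cl(A)=A$. Suppose we are given a $G$-invariant set $T\subseteq\Omega$, possibly empty, with a $G$-invariant partial order. We call the elements of $T$ \emph{vertices}. Write $\dn A$ for the set of vertices which are $\leq$ some vertex in $A$. For closed $C$, let $\LL(C)$ be the set of closed $A\supseteq C$ with $\dn A=\dn C$.

\begin{definition}\label{arb}
Let $b\geq1$. We say $M$ is \emph{arboreal of width $b$} if $\Omega$ and $T$ can be chosen so that:
\begin{itemize}
\item[(A1)] $\langle G_{(A)},G_{(B)}\rangle=G_{(A\cap B)}$ for all closed $A,B$;
\item[(A2)] $\dn\cl(A)=\dn A$ for all finite $A\subseteq\Omega$;
\item[(A3)] no vertex lies above $b+1$ pairwise incomparable vertices;
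\item[(A4)] if $A,A_1,A_2\in\LL(C)$ and $A\cap A_1=A\cap A_2=C$, then $A\cap\cl(A_1\cup A_2)=C$.
\end{itemize}
\end{definition}

Condition (A1) is weak elimination of imaginaries to $\Omega$. Condition (A4) is a semidistributive law, required only after the branches of $T$ in use have been fixed. With $T=\emptyset$, the definition covers every structure with no algebraicity and weak elimination of imaginaries. It also covers families of trees with common levels, growing in either direction (Section~\ref{example}). Nothing is assumed about the relations of $M$ beyond their effect on closure and imaginaries.

For a group $H$ and an $FH$-module $P$, let $\mu_H(P)$ be the \emph{number of trivial factors} of $P$. This is the supremum of those $n$ for which there are submodules
\[U_1<V_1\leq U_2<V_2\leq\dots\leq U_n<V_n\]
with $H$ acting trivially on every $V_i/U_i$.

\begin{theorem}\label{main}
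Let $M$ be arboreal of width $b$, and let $H\leq G$ preserve a linear order on $\Omega$. For every field $F$ and every $d\geq1$, the $FG$-module $F\Omega^d$ has length at most $\mu_H(F\Omega^{2(b+1)d})$.
\end{theorem}

\begin{corollary}\label{ramsey}
Let $M$ be arboreal of width $b$.
\begin{itemize}
\item[(i)] If $M$ is a reduct of an $\omega$-categorical Ramsey structure $M^*$, then $M$ has finite length over every field. The length of $F\Omega^d$ is at most the number of $\Aut(M^*)$-orbits on $\Omega^{2(b+1)d}$.
\item[(ii)] If $G$ preserves a linear order on $\Omega$, then $M$ has finite length over $F$ if and only if $\mu_G(FW)$ is finite for every sort $W$.
\end{itemize}
\end{corollary}

In (i), the expansion $M^*$ need not be arboreal, and neither language need be finite.

Our second theorem concerns the construction behind \cite{BHK,CFKP}. Let $N$ be $\omega$-categorical and let $D$ be a sort of $N$ with an invariant linear order. Let $\Gamma$ be a transitive, closed, oligomorphic permutation group on a countable set $\Lambda$ of \emph{letters}, with $|\Lambda|\geq2$. In Section~\ref{construction} we define a structure $N[D,\Gamma]$. It is obtained by attaching to $N$ a tree with levels $D$ and a copy of $(\Gamma,\Lambda)$ at each node.

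\begin{theorem}\label{trees}
Let $F$ be a field.
\begin{itemize}
\item[(i)] Suppose that $\Gamma$ is $\Aut(\Q;<)$ acting on $\Q$, or is a finite regular group whose order is non-zero in $F$. If $N$ has finite length over $F$, then so does $N[D,\Gamma]$.
\item[(ii)] Suppose that there are $a\in F\Lambda$, with coefficient sum $0$, and $\phi:\Lambda\to F$, such that $\phi(\gamma a)=1$ for all $\gamma\in\Gamma$. Let $N=(\Q\cup\{\pm\infty\};<)$. Then there are invariant linear orders $D_1,D_2$ on $N^2$ such that $N[D_1,\Gamma][D_2,\Gamma]$ has a permutation module over $F$ satisfying neither chain condition.
\end{itemize}
\end{theorem}

Part (i) puts no further condition on $N$ and can be iterated, so the nodes of one tree may serve as the levels of the next. Part (ii) is the argument of \cite[Section 3]{CFKP} with coefficients inserted. We include it because it shows that the condition on the characteristic in (i) is sharp.

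\begin{corollary}\label{spectrum}
For each finite set $\Pi$ of primes there is a finitely homogeneous structure which has finite length over $F$ if and only if $\mathrm{char}\,F\notin\Pi$. There is also one which has finite length over no field.
\end{corollary}

For $\Pi=\{2\}$ the structure is, up to bi-interpretability, the structure $\mathbf W$ of \cite{CFKP}. So that counterexample does have finite length in characteristic $0$ and in all odd characteristics.

\begin{remarks}
We do not settle Question~\ref{Q} for all finitely homogeneous Ramsey structures; see Question~\ref{open}. Repeated differences $v-gv$, used in both of our pruning arguments, are the device behind the `cogs' of \cite{BFKM,YBK}. The count of trivial factors under extreme amenability is from \cite[Section 3.2]{E}. Bounding a length by a number of orbits on pairs is classical for finite groups in characteristic $0$, and orbit counting also underlies the characteristic $0$ theorem of \cite{YBK}.
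\end{remarks}

Theorem~\ref{main} and Corollary~\ref{ramsey} are proved in Section~\ref{sec2}. Theorem~\ref{trees} and Corollary~\ref{spectrum} are proved in Section~\ref{sec3}.

\subsection{Definitions and notation}

We write $G_{(A)}$ for the pointwise stabiliser of $A$. For $v\in FW$, the finite set of elements of $W$ occurring in $v$ is $\supp(v)$. Functions $W\to F$ are extended linearly to $FW$. If $M$ has finite length over $F$, then $FW$ has finite length for every sort $W$, since each orbit on $M^{eq}$ is an image of an orbit on some $M^d$. A dense subgroup of $G$ has the same submodules in $FW$ as $G$ does.

A structure is \emph{finitely homogeneous} if it is interdefinable with one which is homogeneous in a finite relational language. By \cite{KPT}, the automorphism group of a Ramsey structure is \emph{extremely amenable}: it has a fixed point in every continuous action on a non-empty compact Hausdorff space.

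We use Neumann's lemma \cite{N} in the following form. If $B$ is closed and $B\subseteq E\subseteq\Omega$ with $E$ finite, then $gE\cap E=B$ for some $g\in G_{(B)}$.

For an $FJ$-module $P$, the space of coinvariants $P_J$ is the largest quotient of $P$ on which $J$ acts trivially. The character group $\widehat P=\mathrm{Hom}(P,\R/\Z)$ is compact, and is an $FJ$-module. By a \emph{flat} we mean a coset of a closed $F$-subspace of $\widehat P$. The next lemma is a form of the duality argument in \cite{E}.

\begin{lemma}\label{exact}
Suppose that $J$ has a fixed point in every $J$-invariant flat of $\widehat P$. Then $Q_J\to P_J$ is injective for every submodule $Q\leq P$. The hypothesis holds if $J$ is extremely amenable and acts on $P$ with open stabilisers. It also holds if $J$ is finite and its order is non-zero in $F$.
\end{lemma}

\begin{proof}
Let $q\in Q$ have non-zero image in $Q_J$. Choose a $J$-invariant character of $Q$ which does not vanish at $q$. As $\R/\Z$ is divisible, this character extends to $P$, and its extensions form a $J$-invariant flat. A fixed point of this flat is a character of $P_J$ which does not vanish at $q$.

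If stabilisers in $P$ are open, then $J$ acts continuously on $\widehat P$, which gives the first case. In the second case, average any point of the flat over $J$.
\end{proof}

\section{Finite length for arboreal structures}\label{sec2}

In this section $M$ is arboreal of width $b$. Let $v$ be a vector in a subquotient of $F\Omega^d$. By (A1) there is a least closed set $s(v)$ whose pointwise stabiliser fixes $v$. We have $s(gv)=g\,s(v)$ and $s(v\pm v')\subseteq\cl(s(v)\cup s(v'))$.

We first find a vector which uses only boundedly many branches of $T$. We then remove its dependence on all remaining parameters, however many there are, by passing to a tensor square.

\subsection{Pruning}

\begin{proposition}\label{prune}
Let $U<V\leq F\Omega^d$ be submodules. There are a non-zero $\bar v\in V/U$ and a set $R$ of at most $2bd$ vertices such that $\dn s(\bar v)\subseteq\dn R$.
\end{proposition}

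\begin{proof}
Consider a vector $v\in V\setminus U$, with image $\bar v$ in $V/U$, together with sets $R_1,\dots,R_j$ of at most two vertices each. Write $R$ for their union. We require that:
\begin{itemize}
\item[(a)] vertices in different $R_i$ are incomparable;
\item[(b)] for each $i$, every $w\in\supp(v)$ has a coordinate which is $\geq$ some member of $R_i$;
\item[(c)] every vertex in $s(\bar v)$ which is $\geq$ some member of $R$ belongs to $\dn R$.
\end{itemize}
Such data exist with $j=0$. By (a), (b) and (A3) we always have $j\leq bd$. Choose the data with $j$ maximal. We claim that $\dn s(\bar v)\subseteq\dn R$.

Suppose not, and let $u$ be maximal among the vertices in $s(\bar v)\setminus\dn R$. Then $u$ is a maximal vertex of $s(\bar v)$, and by (c) it is incomparable with all members of $R$. Let $A$ be the closure of $R$ together with all coordinates of elements of $\supp(v)$. Then $s(\bar v)\subseteq A$. Put
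\[A^-=A\setminus\{z\in T:z\geq u\}.\]
This set is closed by (A2), and it contains $R$ and $s(\bar v)\setminus\{u\}$. As $u\in s(\bar v)\setminus A^-$, there is $g\in G_{(A^-)}$ with $g\bar v\neq\bar v$.

Let $v'=v-gv\in V\setminus U$ and $R_{j+1}=\{u,gu\}$. We verify (a)--(c) for the new data. Condition (a) holds because $g$ fixes $R$. An element of $\supp(v)$ with no coordinate $\geq u$ is fixed by $g$. So each element of $\supp(v')$ is $w$ or $gw$ for some $w\in\supp(v)$ with a coordinate $\geq u$. This gives (b).

For (c), note that $s(\bar v')\subseteq\cl(s(\bar v)\cup\{gu\})$. Let $z\in s(\bar v')$ be a vertex with $z\geq r$, where $r\in R\cup R_{j+1}$. By (A2), $z\leq z'$ for some $z'\in s(\bar v)\cup\{gu\}$. If $z'\in R_{j+1}$ we are done. Otherwise $z'\in s(\bar v)\setminus\{u\}$, so $g$ fixes $z'$. If $r$ were $u$ or $gu$, we would then have $z'>u$, contrary to the maximality of $u$. Hence $r\in R$, and the old condition (c) puts $z'$, and so $z$, in $\dn R$.

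This contradicts the maximality of $j$.
\end{proof}

\subsection{Trivial factors of tensor squares}

Let $C$ be closed. By (A2), $\LL(C)$ is closed under intersections and under $(A,A')\mapsto\cl(A\cup A')$. Call an $FG_{(C)}$-module $P$ \emph{$C$-tame} if each $p\in P$ is fixed by $G_{(A)}$ for some $A\in\LL(C)$. By (A1) there is a least such $A$, which we denote by $s_C(p)$.

\begin{lemma}\label{localise}
Let $P$ be $C$-tame and $0\neq v\in P$. There are $B\in\LL(C)$ and a $G_{(B)}$-submodule $P_0\leq P$ such that:
\begin{itemize}
\item[(i)] $v+P_0$ is non-zero and is fixed by $G_{(B)}$;
\item[(ii)] for each $p\in P$, only finitely many cosets $gG_{(B)}$ in $G_{(C)}$ satisfy $p\notin gP_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|s_C(v)\setminus C|$, for all $C$ and $P$ at once. If $s_C(v)=C$, take $B=C$ and $P_0=0$. Otherwise choose a minimal $C_1\in\LL(C)\setminus\{C\}$ contained in $s_C(v)$, and put
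\[P_1=\{p\in P:C_1\not\subseteq s_C(p)\}.\]
By the minimality of $C_1$, we have $p\in P_1$ if and only if $C_1\cap s_C(p)=C$. So (A4) shows that $P_1$ is a subspace. It is $G_{(C_1)}$-invariant and does not contain $v$.

The module $P/P_1$ is $C_1$-tame, and $s_{C_1}(v+P_1)\subseteq s_C(v)$. Induction gives $B\in\LL(C_1)\subseteq\LL(C)$ and a submodule $P_0/P_1$ of $P/P_1$. Then (i) holds.

For (ii), suppose $g^{-1}p\notin P_0$. Then $g^{-1}p\notin P_1$, so $gC_1\subseteq s_C(p)$. Thus $g$ lies in one of finitely many cosets $g_1G_{(C_1)}$. The induction hypothesis for $g_1^{-1}p+P_1$ leaves only finitely many cosets of $G_{(B)}$ inside each of these.
\end{proof}

\begin{proposition}\label{square}
Let $H\leq G$ preserve a linear order on $\Omega$, and let $P\neq0$ be $C$-tame. Then $P\otimes P$ has a non-zero subquotient on which $H_{(C)}$ acts trivially.
\end{proposition}

\begin{proof}
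Take $0\neq v\in P$, and take $B$ and $P_0$ as in Lemma~\ref{localise}. Put $q=v+P_0$. By (ii) of that lemma, the quotient maps combine to give an $H_{(C)}$-homomorphism
\[\pi:P\otimes P\longrightarrow\bigoplus_{hH_{(B)}\in H_{(C)}/H_{(B)}}(P/hP_0)\otimes(P/hP_0).\]
Let $E$ be the union of the sets $gB$ for which $g\in G_{(C)}$ and $v\notin gP_0$. This is finite and contains $B$. By Neumann's lemma there is $g_0\in G_{(B)}$ with $g_0E\cap E=B$.

Suppose that the component of $\pi(v\otimes g_0v)$ at $hH_{(B)}$ is non-zero. Then $v\notin hP_0$ and $v\notin g_0^{-1}hP_0$. So $hB\subseteq E\cap g_0E=B$. As $h$ preserves a linear order, it fixes the finite set $B$ pointwise. Thus the only non-zero component is the one at $H_{(B)}$, where it equals $q\otimes g_0q=q\otimes q$.

This vector is fixed by $H_{(B)}$, so it generates a copy of the permutation module $F[H_{(C)}/H_{(B)}]$. Summing coefficients gives a trivial quotient of the submodule generated by $v\otimes g_0v$.
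\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=V/U$ be a non-zero subquotient of $F\Omega^d$. Take $\bar v$ and $R$ from Proposition~\ref{prune}. Choose a tuple $r\in\Omega^{2bd}$ whose entries include $R$, and let $C$ be the closure of its entries. The vectors in $L$ which are fixed by $G_{(A)}$ for some $A\in\LL(C)$ form a $C$-tame module $P$. It contains $\bar v$, because $\cl(C\cup s(\bar v))\in\LL(C)$ by (A2).

The stabiliser $H_r$ preserves the finite ordered set $C$, so $H_r=H_{(C)}$. By Proposition~\ref{square}, there is an $H_r$-submodule $Q\leq L\otimes L$ with a one-dimensional trivial quotient. The $H$-submodule
\[\bigoplus_{hH_r\in H/H_r}hQ\otimes hr\ \leq\ L\otimes L\otimes F\Omega^{2bd}\]
maps onto $F[H/H_r]$, and hence onto the trivial module. The second factor $L$ is a subquotient of $F\Omega^d$. Therefore $L\otimes F\Omega^{(2b+1)d}$ has a non-zero trivial $H$-subquotient.

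Now tensor a strict chain $V_0<\dots<V_n$ of $G$-submodules of $F\Omega^d$ with $F\Omega^{(2b+1)d}$. We obtain a chain in $F\Omega^{2(b+1)d}$ in which each of the $n$ steps contains a trivial $H$-factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ramsey}]
(i) The group $H=\Aut(M^*)$ is extremely amenable. It therefore fixes a point of the compact space of linear orders on $\Omega$. Let $W$ be a sort. By Lemma~\ref{exact}, the coinvariants of the $H$-submodules of $FW$ are subspaces of $(FW)_H$. The dimension of $(FW)_H$ is the number of $H$-orbits on $W$. If $V/U$ is non-zero and trivial, then $V_H/U_H\cong V/U\neq0$. So $\mu_H(FW)$ is at most the number of orbits. Now apply Theorem~\ref{main}.

(ii) The number $\mu_G(FW)$ is at most the length of $FW$. For the converse, apply Theorem~\ref{main} with $H=G$.
\end{proof}

\section{Adjoining trees}\label{sec3}

\subsection{The construction}\label{construction}

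Fix $N$, $D$ and $(\Gamma,\Lambda)$ as in the Introduction. Put $G_0=\Aut(N)$ and choose a letter $0\in\Lambda$. A \emph{word} is a function $x:D\to\Lambda$ which is $0$ at all but finitely many levels. Let $X$ be the set of words. The \emph{split} of two distinct words is the least level at which they differ. The \emph{node} and the \emph{cone} of $x$ at level $e$ are, respectively,
\[\{y:y(e')=x(e')\text{ for all }e'<e\}\quad\text{and}\quad\{y:y(e')=x(e')\text{ for all }e'\leq e\}.\]
Any two of these sets are nested or disjoint.

Let $\nu$ be a node at level $e$, and let $\gamma\in\Gamma$. The \emph{move} $\gamma_\nu$ applies $\gamma$ to the letter $x(e)$ of each $x\in\nu$, and changes nothing else. The moves at $\nu$ form a group $\Gamma_\nu\cong\Gamma$. If $g$ is a move at a level below $e$, then
\begin{equation}\label{conj}
g\gamma_\nu g^{-1}=\gamma_{g\nu}.
\end{equation}
Let $K$ be the group generated by all moves, acting trivially on $N$. It is normalised by $G_0$, which acts on words through its action on $D$. We let $N[D,\Gamma]$ be the structure on $N\cup X$ whose relations are the orbits of $K\rtimes G_0$ on tuples. This group is dense in the automorphism group, so we may work with it throughout.

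\begin{lemma}\label{orbits}
Tuples $(x_i)$ and $(y_i)$ in $X^n$ lie in the same $K$-orbit if and only if:
\begin{itemize}
\item they have the same equalities and the same splits; and
\item at each node where the $x_i$ branch, the letters of those $x_i$ in the node form a tuple which is $\Gamma$-conjugate to the letters of the corresponding $y_i$.
\end{itemize}
In this case $(x_i)$ can be taken to $(y_i)$ by moves which fix every $x_i$ with $x_i=y_i$.
\end{lemma}

\begin{proof}
Moves preserve the stated conditions. Conversely, run upwards through the finitely many levels at which one of the words is non-zero. Suppose the tuples already agree below $e$. At each node of level $e$ containing some $x_i$, apply a move taking the letters of the $x_i$ to those of the $y_i$. Such a move exists by hypothesis, or by transitivity if there is no branching. It has the required fixing property.
\end{proof}

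It follows that $G_0$ has finitely many orbits, with open stabilisers, on the set of $K$-orbits on $X^n\times N^m$. So this set can be identified with a sort of $N$, and $N[D,\Gamma]$ is $\omega$-categorical.

Suppose that $N$ and $(\Gamma,\Lambda)$ are finitely homogeneous and that $D$ consists of tuples from $N$. Then the orbit of a tuple is determined by the orbits of its subtuples of bounded length, since each split involves only two words. So $N[D,\Gamma]$ is finitely homogeneous.

\subsection{Preservation of finite length}

In this subsection $\Gamma$ is as in Theorem~\ref{trees}(i).

\begin{lemma}\label{Kexact}
If $P$ is a subquotient of $F[X^n\times N^m]$ and $Q\leq P$ is a $K$-submodule, then $Q_K\to P_K$ is injective.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{exact}. Each $\Gamma_\nu$ has a fixed point in every $\Gamma_\nu$-invariant flat, and these fixed points again form a flat. Let $K_e$ be generated by the groups $\Gamma_\nu$ at level $e$. These groups commute, so by compactness $K_e$ has the same property.

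By (\ref{conj}), $K_{e'}$ normalises $K_e$ when $e'<e$. Given a $K$-invariant flat and levels $e_1>\dots>e_l$, we can therefore take fixed points under $K_{e_1},\dots,K_{e_l}$ in turn. By compactness, $K$ has a fixed point.
\end{proof}

\begin{proposition}\label{fixed}
Let $W=X^d\times N^m$ and let $U<V\leq FW$ be $K$-submodules. Then some non-zero vector in $V/U$ is fixed by $K_{(c)}$, where $c$ is a set of at most $2d$ words.
\end{proposition}

\begin{proof}
Let $\bar v\in V/U$. If $\Gamma$ is finite and regular, a \emph{cell} will mean a node. We call $\nu$ \emph{active} for $\bar v$ if $\Gamma_\nu$ does not fix $\bar v$.

If $\Gamma=\Aut(\Q;<)$, a \emph{cell} will mean a cone. For each node $\nu$ there is a least finite set of letters whose stabiliser in $\Gamma_\nu$ fixes $\bar v$. We call the corresponding cones at $\nu$ \emph{active}.

In both cases, a cell which is active for a difference of two vectors is active for one of them. Also, if $v$ represents $\bar v$ and $Z$ is the set of words occurring in $\supp(v)$, then each active cell meets $Z$.

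Consider $v\in V\setminus U$ together with cells $\kappa_i,\kappa_i'$ and words $x_i\in\kappa_i$, $x_i'\in\kappa_i'$, for $i\leq j$. Let $c$ be the set of these words. We require that:
\begin{itemize}
\item[(a)] the sets $R_i=\kappa_i\cup\kappa_i'$ are pairwise disjoint;
\item[(b)] every $w\in\supp(v)$ has a coordinate in each $R_i$;
\item[(c)] every active cell contained in some $\kappa_i$ or $\kappa_i'$ meets $c$.
\end{itemize}
Then $j\leq d$. Choose such data with $j$ maximal. We claim that every active cell meets $c$.

Suppose not. Among the active cells disjoint from $c$, choose $\kappa$ with $\kappa\cap Z$ minimal, and pick $x\in\kappa\cap Z$. Every active cell inside $\kappa$ then contains $x$. By (c), $\kappa$ is disjoint from all the $R_i$.

As $\kappa$ is active, there is a move $g$ at the node of $\kappa$ with $g\bar v\neq\bar v$ which fixes each word of $(Z\cup c)\setminus\kappa$. (In the regular case, the node of $\kappa$ is $\kappa$ itself.) This $g$ fixes each $R_i$ pointwise. Indeed, each of the cells $\kappa_i,\kappa_i'$ is either disjoint from that node, or lies in a cone at it which contains a word of $c\setminus\kappa$.

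Put $v'=v-gv$, and add the cells $\kappa,g\kappa$ and the words $x,gx$ to the data. Conditions (a) and (b) hold, because the elements of $\supp(v)$ with no coordinate in $\kappa$ are fixed by $g$.

For (c), let $\lambda$ be active for $\bar v'$ and properly contained in one of the listed cells. It is active for $\bar v$ or for $g\bar v$. If $\lambda$ lies in an old cell, then $g$ commutes with the moves at the node of $\lambda$. So $\lambda$ is active for $\bar v$, and it meets $c$.

If $\lambda$ lies in $\kappa\cup g\kappa$, then (\ref{conj}) shows that $\lambda$ or $g^{-1}\lambda$ is active for $\bar v$. That cell contains a word of $Z$. As $g$ fixes $Z\setminus\kappa$, the word lies in $\kappa$. So the cell is contained in $\kappa$ and contains $x$. Hence $\lambda$ contains $x$ or $gx$. This contradicts the maximality of $j$ and proves the claim.

By the claim, every move which fixes $c$ pointwise fixes $\bar v$. In the regular case this uses that a non-identity move at $\nu$ fixes no word in $\nu$. By Lemma~\ref{orbits}, each element of $K_{(c)}$ agrees on $Z$ with a product of such moves.
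\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}(i)]
It suffices to treat $W=X^d\times N^m$. Let $Y$ be the set of $K$-orbits on $W\times X^{2d}$, which is a sort of $N$. For a submodule $V\leq FW$, let $\Theta(V)$ be the image of $V\otimes FX^{2d}$ in
\[(FW\otimes FX^{2d})_K=FY.\]
This is a $G_0$-submodule. If $U<V$, then Lemma~\ref{Kexact} gives
\[\Theta(V)/\Theta(U)\cong\big((V/U)\otimes FX^{2d}\big)_K.\]
By Proposition~\ref{fixed}, there are $0\neq\bar v\in V/U$ and $c\in X^{2d}$ such that $K_c$ fixes $\bar v$. The vector $\bar v\otimes c$ generates a copy of $F[K/K_c]$, whose coinvariants are non-zero. By Lemma~\ref{Kexact} again, $\Theta(U)\neq\Theta(V)$. So the length of $FW$ is at most that of the $FG_0$-module $FY$.
\end{proof}

\begin{remarks}
Suppose $\Gamma=\Aut(\Q;<)$. The proof of Lemma~\ref{Kexact} then applies to any non-empty compact Hausdorff space on which $\Aut(N[D,\Gamma])$ acts continuously. So if $N$ is Ramsey, then $N[D,\Gamma]$ is Ramsey. For example, start from the ordered random graph, which has finite length by \cite{YBK}. Adjoin any finite sequence of trees along any definable orders. The result is a Ramsey structure with the independence property, and it has finite length over every field.
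\end{remarks}

\subsection{Failure of the chain conditions}

Let $a=\sum_{\ell}a(\ell)\,\ell$ and $\phi$ be as in Theorem~\ref{trees}(ii). For finite $\Delta,\Sigma\subseteq D$, define
\[v_\Delta=\sum_x\Big(\prod_{e\in\Delta}a(x(e))\Big)x\ \in FX,\qquad f_\Sigma(x)=\prod_{e\in\Sigma}\phi(x(e)).\]
The sum is over the words which are $0$ outside $\Delta$.

\begin{lemma}\label{peel}
Let $k\in K$. Then $f_\Delta(kv_\Delta)=1$. If $\Sigma\neq\Delta$ and $\max(\Sigma\triangle\Delta)\in\Delta$, then $f_\Sigma(kv_\Delta)=0$.
\end{lemma}

\begin{proof}
The letter $(kx)(e)$ is $\gamma x(e)$, where $\gamma\in\Gamma$ depends only on $k$, on $e$ and on the letters of $x$ below $e$. We use induction on $|\Delta|$, the case $\Delta=\Sigma=\emptyset$ being trivial. Under either hypothesis, $e=\max(\Sigma\cup\Delta)$ lies in $\Delta$. Sum first over $x(e)$; the factors at lower levels do not depend on it.

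If $e\notin\Sigma$, we obtain the factor $\sum_\ell a(\ell)=0$. If $e\in\Sigma$, we obtain the factor $\phi(\gamma a)=1$, and what remains is $f_{\Sigma\setminus\{e\}}(kv_{\Delta\setminus\{e\}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}(ii)]
We follow \cite[Section 3]{CFKP}. Let $D_1$ be the lexicographic order on $N^2$. Let $D_2$ be the lexicographic order with the second coordinate reversed. Denote the two sets of words by $X_1,X_2$, and their groups of moves by $K_1,K_2$. The group $(K_1\times K_2)\rtimes G_0$ is dense in the automorphism group.

Let $\mathcal S$ be the set of finite sequences $\bs$ in $N$ of the form $+\infty=s_0>s_1>\dots>s_n=-\infty$. Put $\Delta(\bs)=\{(s_{i-1},s_i):1\leq i\leq n\}$. Suppose $\bs\neq\bt$, and let $i$ be least with $s_i\neq t_i$. The members of $\Delta(\bs)\triangle\Delta(\bt)$ with greatest first coordinate are $(s_{i-1},s_i)$ and $(s_{i-1},t_i)$. They are ordered oppositely by $D_1$ and $D_2$. So for one of the two orders, the maximum of $\Delta(\bs)\triangle\Delta(\bt)$ lies in $\Delta(\bt)$.

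In $F[X_1\times X_2]=FX_1\otimes FX_2$, put $u_\bt=v_{\Delta(\bt)}\otimes v_{\Delta(\bt)}$ and $f_\bs=f_{\Delta(\bs)}\otimes f_{\Delta(\bs)}$. By Lemma~\ref{peel}, for $k\in K_1\times K_2$ the value $f_\bs(ku_\bt)$ is $1$ if $\bs=\bt$ and $0$ otherwise. Moreover $gu_\bt=u_{g\bt}$ for $g\in G_0$.

Hence $v\mapsto\sum_\bs f_\bs(v)\,\bs$ is a homomorphism from the submodule spanned by the $ku_\bt$ onto $F\mathcal S$. There is one orbit on $\mathcal S$ for each length $n$. So $F\mathcal S$ is an infinite direct sum of non-zero modules, and it satisfies neither chain condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spectrum}]
The structure $N=(\Q\cup\{\pm\infty\};<)$ has finite length over every field, by \cite{BFKM}. This deals with $\Pi=\emptyset$.

Otherwise let $q$ be the product of the primes in $\Pi$, and let $\Gamma=\Z/q\Z$ act on itself. Then $N[D_1,\Gamma][D_2,\Gamma]$ is finitely homogeneous. If $\mathrm{char}\,F\notin\Pi$, it has finite length by two applications of Theorem~\ref{trees}(i). If $\mathrm{char}\,F=p\in\Pi$, apply Theorem~\ref{trees}(ii), taking $a=[1]-[0]$ and taking $\phi$ to be reduction modulo $p$.

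For the last statement, let $\Gamma$ be the automorphism group of the cyclic order on $\Q$, acting on ordered pairs of distinct points. This action is transitive and finitely homogeneous. Let $\phi(s,t)$ be $1$ if $s<t$, and $0$ otherwise. Fix $s<t<u$ and put
\[a=(s,t)+(t,u)+(u,s)-(t,s)-(u,t)-(s,u).\]
The image of $(s,t,u)$ under any $\gamma\in\Gamma$ is a cyclic shift of an increasing triple. So $\phi(\gamma a)=2-1=1$ in every field.
\end{proof}

\subsection{An example and a question}\label{example}

We check that trees with common levels are arboreal. Adjoin to $(\Q;<)$ finitely many trees with $\Gamma=\Aut(\Q;<)$, each indexed by $\Q$ with its order or the reverse. Let $G$ be the automorphism group. Let $T$ consist of the nodes, cones and words, ordered by reverse inclusion, and put $\Omega=\Q\cup T$.

A finite set $A$ is closed exactly when it contains:
\begin{itemize}
\item the levels of its nodes and cones;
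\item the node at which any two incomparable members of the same tree separate;
\item each node or cone in $\dn A$ whose level is in $A$.
\end{itemize}
These elements are certainly definable over $A$. Suppose that $A$ contains them all. After applying moves, we may represent its members by words which are $0$ outside $A\cap\Q$. So $G_{(A)}$ induces on $\Q$ the full stabiliser of $A\cap\Q$, and any element whose level is not in $A$ has an infinite orbit. Any other element outside $A$ lies in a cone outside $\dn A$, and the moves at the node of that cone give it an infinite orbit.

Conditions (A2) and (A3), with $b=1$, follow. So does (A4), since $\LL(C)$ is isomorphic to the lattice of finite subsets of $\Q\setminus C$. Note that $T=\emptyset$ would not do here: the split of two words is algebraic over the pair, but over neither word.

For (A1), let $H=\langle G_{(A)},G_{(B)}\rangle$ and $I=\bigcap_{h\in H}h(\dn A)$. The set $I$ is a definable, downward closed subset of finitely many branches. The maximal suprema of these branches of $I$ form a finite $H$-invariant set, which must lie in $A\cap B$. Thus $I\subseteq\dn(A\cap B)$.

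Fix a node $\nu$. For each $h\in H$, the group $H$ contains all moves at $\nu$ which fix the cones at $\nu$ in $h(\dn A)$. By (A1) for $(\Q;<)$, it contains all those which fix the cones at $\nu$ in $I$. So $H$ contains every move fixing $A\cap B$.

Finally, $H$ induces on $\Q$ the full stabiliser of $A\cap B\cap\Q$. So it is enough to consider $g\in G_{(A\cap B)}$ which fixes every level. By the procedure of Lemma~\ref{orbits}, such a $g$ agrees on $A$ with a product of moves fixing $A\cap B$. Hence $g\in H$.

\medskip

In every failure of finite length above, the subquotient $F\mathcal S$ supplies infinitely many trivial factors. By the proof of Corollary~\ref{ramsey}, a positive answer to the following would settle Question~\ref{Q} for all finitely homogeneous Ramsey structures.

\begin{question}\label{open}
Let $M$ be finitely homogeneous, and suppose that $\mu_G(FW)$ is finite for every sort $W$. Must $M$ have finite length over $F$?
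\end{question}

\begin{thebibliography}{9}

\bibitem{BHK} M. Bodirsky, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, \emph{A counterexample to the Ramsey expansion conjecture}, arXiv:2612.28215.

\bibitem{BFKM} M. Boja\'nczyk, J. Fijalkow, B. Klin and J. Moerman, \emph{Orbit-finite-dimensional vector spaces and weighted register automata}, TheoretiCS 3 (2024); arXiv:2104.02438.

\bibitem{CE} A. R. Camina and D. M. Evans, \emph{Some cyclic permutation modules}, Quart. J. Math. Oxford (2) 42 (1991), 15--26.

\bibitem{CFKP} R. Carnevale, R. Feller, L. Karl and M. Pinsker, \emph{Encodings into finitely homogeneous structures: Thomas' conjecture}, arXiv:2612.46848.

\bibitem{E} D. M. Evans, \emph{Permutation modules for Ramsey structures}, arXiv:2603.29606.

\bibitem{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

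\bibitem{N} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. 27 (1976), 3--17.

\bibitem{YBK} J. Yang, M. Boja\'nczyk and B. Klin, \emph{The finite length property of the Rado graph and friends}, LICS 2026; arXiv:2605.21681.

\end{thebibliography}

\end{document}
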